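\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Solvability of inverse Sturm-Liouville problems on graphs with cycles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We prove existence theorems for inverse Sturm-Liouville problems on a compact graph with any number of cycles. The edge lengths are rationally independent, the weights in the Kirchhoff conditions are generic, the potential is of class $W_2^{-1}$, and the data are measured at one vertex. Let $L$ be the total length. For $T<L$, every small function of $L_2(0,2T)$ is the response function of an infinite-dimensional family of potentials. For $T>L$, the response functions form a set with empty interior. We also show that all well separated eigenvalues and their weight numbers can be prescribed independently in an $l_2$-neighborhood, and we characterize the spectral data up to index sets of density zero.

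\medskip

{\bf Keywords:} Sturm-Liouville operators on graphs; cycles; singular potential; inverse problem; local solvability; spectral data characterization; response function.

\medskip

{\bf AMS Mathematics Subject Classification (2020):} 34A55 34B45 34L40 35R30 42C15

\section{Introduction}

This paper deals with the existence of solutions of inverse spectral problems on metric graphs. On an interval, the eigenvalues and the weight numbers are arbitrary apart from positivity and asymptotics, and the response function is arbitrary apart from a positivity condition \cite{Borg,GL,HM}. We ask whether this freedom survives on a graph with cycles.

Let $G$ be a connected graph with edges $e=\overline{1,m}$ of lengths $\ell_e$, with weights $c_e>0$, and with a marked vertex $o$. Put $\ell=(\ell_e)$ and $L=\sum\ell_e$. We suppose that $G$ has at least three vertices, no loops, and no vertices of degree two. Multiple edges are allowed. Consider the equations
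\begin{equation}\label{eqv}
-(y_e^{[1]})'-\sigma_e y_e^{[1]}-\sigma_e^2y_e=\la y_e,\qquad y_e^{[1]}:=y_e'-\sigma_ey_e,\qquad x\in(0,\ell_e),
\end{equation}
with the matching conditions
\begin{equation}\label{mc}
y\ \text{is continuous at}\ v,\qquad \sum_{e\ni v}c_e\,\partial_ey(v)=h\,\de_{vo}\,y(v)
\end{equation}
at all vertices $v$. Here $\sigma_e\in L_2(0,\ell_e)$ and $h$ are real, and $\partial_ey(v)$ stands for $y_e^{[1]}(0)$ or $-y_e^{[1]}(\ell_e)$. This problem corresponds to the form $\sum c_e\int|y_e'|^2dx+\langle q,|y|^2\rangle$, where
$$
\langle q,f\rangle=hf(o)-\sum_e c_e\int_0^{\ell_e}\sigma_ef_e'\,dx
$$
is the \emph{potential}. Let $W_2^1(G)$ be the space of continuous functions on $G$ of class $W_2^1$ on the edges. Every element $q$ of its real dual $W_2^{-1}(G)$ has the above form, and $(\sigma,h)$ can be chosen as a bounded linear function of $q$. In particular, $\de$-couplings at the vertices are included. Our standing assumptions are:

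\smallskip
(A1) the lengths $\ell_1,\dots,\ell_m$ are linearly independent over $\mathbb Q$;

(A2) $\sum_{e\ni v}\pm c_e\ne0$ for each vertex $v$ and each choice of the signs.
\smallskip

On any graph, (A2) excludes only finitely many hyperplanes of weights. For the standard conditions $c_e=1$, it means that all the degrees are odd, as in trivalent graphs.

Uniqueness and reconstruction on graphs have been studied for trees in \cite{Bel,BW,Yur05} and for graphs with cycles in \cite{Yur10,Kur,AE}. Much less is known about existence. Bondarenko \cite{Bond1} wrote problems on graphs with rationally dependent lengths as matrix problems with general self-adjoint boundary conditions, and in \cite{Bond2} she characterized the spectral data of such matrix problems. That characterization refers to full matrix potentials and to complete weight matrices. For scalar potentials on the edges, solvability has been obtained for star-shaped graphs \cite{Piv,Bond3}. Stability results for trees and for a graph with one cycle are given in \cite{Bond4,Bond5}. On an arbitrary graph, Valeev \cite{Val} has realized any \emph{finite} set of simple eigenvalues. The finite-dimensional counterpart of our question was answered by Hassani Monfared and Shader \cite{MS}, who used weak coupling along the cycles. This device is not available here, because a potential does not weaken the coupling at high energies. We know no earlier theorem that realizes a full neighborhood of infinite-dimensional data on a general graph with cycles.

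We obtain results of two kinds. \emph{First}, we show that the response function at $o$ satisfies locally no constraints at all on $(0,2T)$ for $T<L$, and that this fails for $T>L$. In particular, there are nonzero potentials which are invisible from $o$ up to the time $2T$. Note that $L$ can be exponentially large in terms of the diameter of $G$. The time $2L$ is familiar from control theory on networks \cite{DZ}. \emph{Second}, we prove local solvability by the eigenvalues and the weight numbers, omitting an explicit set of nearly degenerate indices of arbitrarily small density. This gives a characterization of the spectral data of all potentials up to density zero. In general, the exceptional indices cannot be avoided.

The main task is to prove that the linearized problems at $q=0$ are solvable. By weak limits in the manner of Beurling \cite{Beu}, we reduce it to algebra in the ring of exponential polynomials. There we use non-archimedean absolute values, for which the edges resonate one at a time. This step is related in spirit to tropical independence \cite{JP}. The language of degrees is borrowed from Arakelov geometry \cite{CM}. The use of forms of high degree in Lemma~\ref{lem:spec} follows the idea of the estimates for greatest common divisors in \cite{CZ,LW}.

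In Section~2, we define the data and state the main theorems. Section~3 treats the zero potential and contains the key convexity lemma. Section~4 provides asymptotics and analyticity of the data. The linearized problems are solved in Section~5, and the main theorems are proved in Section~6. Algebraic tools are collected in the Appendix.

The following notations are used below.
\begin{itemize}
\item $\la=\rho^2$. The superscript $0$ marks objects related to $q=0$.
\item $A=\C[z_1^{\pm1},\dots,z_m^{\pm1}]$, and $K$ is the field of fractions of $A$. For $\nu\in\R^m$ and $f=\sum f_kz^k\in A$, put $d_\nu(f)=\max\{\nu\cdot k\colon f_k\ne0\}$. Then $\exp d_\nu$ extends to a non-archimedean absolute value on $K$. The \emph{width} is $w_\nu=d_\nu+d_{-\nu}$.
\item $\mathbb T^m$ is the unit torus, $\mathbf e_1,\dots,\mathbf e_m$ is the standard basis of $\R^m$, and $|\nu|_1=\sum|\nu_e|$.
\item A subset of $\R$ is \emph{relatively dense} if it meets every interval of some fixed length. Densities of sets of indices are natural densities.
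\end{itemize}

\section{Structural properties and main results}

Let $\la_0\le\la_1\le\dots$ be the eigenvalues of \eqref{eqv}--\eqref{mc}, and $\rho_n=\sqrt{\la_n}$. Let $\varphi_n$ be real eigenfunctions, orthonormal with respect to the measure $c_e\,dx$. In a multiple eigenspace, we choose them so that only the first one may be nonzero at $o$. The \emph{weight numbers} are $\al_n=\varphi_n(o)^2$. Let $u(x,\la)$ be the Green function with the source at $o$. The \emph{Weyl function} is
$$
M(\la)=u(o,\la)=\sum_{n\ge0}\frac{\al_n}{\la_n-\la},\qquad\text{and we put}\quad \m(\rho):=-i\rho M(\rho^2).
$$
The distribution $\sum\al_n\cos\rho_nt$ is the value at $o$ of the wave generated by a unit displacement concentrated at $o$. The \emph{response function} is
\begin{equation}\label{resp}
r(t)=\sum_{n\ge0}\bigl(\al_n\cos\rho_nt-\al_n^0\cos\rho_n^0t\bigr).
\end{equation}
On an interval, $r$ generates the kernel of the Gelfand-Levitan equation. We will see that $r$ is locally square integrable, and we write $R_T(q)=r|_{(0,2T)}$.

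\begin{thm}\label{thm:resp}
(i) Let $0<T<L$. The map $R_T\colon W_2^{-1}(G)\to L_2(0,2T)$ is real-analytic. Its derivative is surjective and has an infinite-dimensional kernel on an open dense set of potentials, which contains $q=0$. Thus, for each $q$ in this set, there are $\eps,C>0$ such that every $\tilde r\in L_2(0,2T)$ with $\|\tilde r-R_T(q)\|<\eps$ equals $R_T(\tilde q)$ for some $\tilde q$ with
$$
\|\tilde q-q\|\le C\|\tilde r-R_T(q)\|.
$$
The solutions $\tilde q$ near $q$ form an infinite-dimensional analytic manifold.

(ii) For $T>L$, the range of $R_T$ has empty interior in $L_2(0,2T)$.
\end{thm}

For $\de>0$, introduce the set of \emph{regular indices}
$$
N_\de=\{n\ge1\colon\ \al_n^0\ge\de,\ \ |\rho_n^0-\rho_k^0|\ge\de\ \text{for all}\ k\ne n\}.
$$
It depends only on the graph, and its lower density tends to $1$ as $\de\to0$ (Lemma~\ref{lem:Delta}). For sequences $\{\tilde\rho_n\}$, $\{\tilde\al_n\}$ and a set of indices $J$, put
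$$
\Omega_J(\tilde\rho,\tilde\al)=\Bigl(\sum_{n\in J}\bigl(|\tilde\rho_n-\rho_n^0|^2+|\tilde\al_n-\al_n^0|^2\bigr)\Bigr)^{1/2}.
$$

\begin{thm}\label{thm:loc}
Fix $\de>0$. The spectral data of every $q\in W_2^{-1}(G)$ satisfy $\Omega_{N_\de}(\rho,\al)<\infty$. Conversely, there are $\eps,C>0$ such that, for any real sequences with $\Omega_{N_\de}(\tilde\rho,\tilde\al)<\eps$, there exists a potential $q$ with
$$
\rho_n=\tilde\rho_n,\quad \al_n=\tilde\al_n\quad(n\in N_\de),\qquad \|q\|\le C\,\Omega_{N_\de}(\tilde\rho,\tilde\al).
$$
\end{thm}

\begin{thm}\label{thm:char}
Real sequences $\{\tilde\rho_n\}$, $\{\tilde\al_n\}$ coincide, on a set of indices of density one, with the spectral data $\{\rho_n\}$, $\{\al_n\}$ of some $q\in W_2^{-1}(G)$ if and only if $\Omega_J(\tilde\rho,\tilde\al)<\infty$ for some set $J$ of density one.
\end{thm}

These theorems are proved in Section~6.

\section{Zero case}

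An oriented edge is called a \emph{bond}. The reversal of a bond $b$ is $\bar b$, and $\ell_b,c_b,z_b,\nu_b$ refer to the underlying edge. Put $z_e=e^{i\rho\ell_e}$, $C_v=\sum_{e\ni v}c_e$, and $U=-i\rho u^0$. On a bond $b$, we have $U=a_be^{i\rho x}+a_{\bar b}e^{i\rho(\ell_b-x)}$. Let $U_v$ be the value of $U$ at $v$, so that $U_o=\m^0$. The matching conditions read
\begin{equation}\label{amp}
a_b+z_ba_{\bar b}=U_v\quad(b\ \text{starts at}\ v),\qquad \sum_{b\ \text{starts at}\ v}c_b(a_b-z_ba_{\bar b})=\de_{vo}.
\end{equation}
Equivalently, $(I-SZ)a=a^*$. Here $Z=\diag(z_b)$ and, for $b$ starting at $v$,
$$
(Sa)_b=\frac2{C_v}\sum_{b'\ \text{ends at}\ v}c_{b'}a_{b'}-a_{\bar b},\qquad a^*_b=\frac{\de_{vo}}{C_o}.
$$
The matrix $S$ preserves $\sum c_b|a_b|^2$. Put $\Delta(z)=\det(I-SZ)$. For every $z^0\in\mathbb T^m$, the function $\Delta(z^0e^{i\rho\ell})$ has only real zeros. The nonzero zeros of $\Delta(e^{i\rho\ell})$ are $\pm\rho_n^0$, with the right multiplicities (see \cite{BK}). We regard $a_b$ and $U_v$ as elements of $K$ and define
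$$
Q_b=z_ba_b^2\in K,\qquad H_b=\Delta^2Q_b\in A.
$$
For $b$ going from $v$ to $v'$, we have $a_b=(U_v-z_bU_{v'})/(1-z_b^2)$. Hence $\Gamma(z)[U_v]=[\de_{vo}]$, where the vertex matrix $\Gamma$ is the sum over the edges of the blocks
\begin{equation}\label{block}
\Gamma_e=\frac{c_e}{1-z_e^2}\begin{bmatrix}1+z_e^2&-2z_e\\-2z_e&1+z_e^2\end{bmatrix}.
\end{equation}
Since $\Gamma_e$ changes its sign under $z_e\mapsto z_e^{-1}$, we get
\begin{equation}\label{sym}
Q_b(z^{-1})=Q_{\bar b}(z).
\end{equation}

\begin{lem}\label{lem:Delta}
(a) The polynomial $\Delta$ is irreducible, and $d_\nu(\Delta)=\sum_e(\nu_e+|\nu_e|)$. It does not divide $\Delta U_o$, nor all of the $H_b$.

(b) For any $z^0\in\mathbb T^m$ and $\de>0$, the zeros of $\Delta(z^0e^{i\rho\ell})$ which are multiple, or closer than $\de$ to another zero, form a relatively dense set.

(c) The lower density of $N_\de$ tends to $1$ as $\de\to0$.
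\end{lem}

\begin{proof}
(a) The degree of $\Delta$ in each variable is at most two. For a set $E$ of edges, the coefficient of $\prod_{e\in E}z_e^2$ is a principal minor of $S$ up to sign. It equals $\pm\prod_v(1-2C_v^{-1}\sum_{e\in E,\,e\ni v}c_e)$, which is nonzero by (A2). This gives $d_\nu(\Delta)$.

Let edges $e,f$ have exactly one common vertex, and put the other variables equal to zero. Then $\Delta$ becomes
$$
(1-\gamma_1z_e^2)(1-\gamma_2z_f^2)-\gamma_3z_e^2z_f^2,\qquad\gamma_1\gamma_2\gamma_3\neq0,
$$
where $\gamma_j$ are products of reflection and transmission coefficients. By Eisenstein's criterion at a root of $1-\gamma_2z_f^2$, this polynomial is irreducible. So one irreducible factor of $\Delta$ has the full degree two in both $z_e$ and $z_f$. Any two edges are joined by a chain of such pairs, whence $\Delta$ is irreducible.

If $\Delta$ divided $\Delta U_o$, then $\m^0$ would be entire, although it has a pole at $\rho=0$. The claim on $H_b=z_b(\Delta a_b)^2$ follows by \eqref{amp}.

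(b) There is a point of $\mathbb T^m$ at which $\dim\ker(I-SZ)\ge2$. If $G$ has a cycle, take $z=(1,\dots,1)$. The kernel contains the constants and the vectors $a_b=j_b/c_b$, where $j$ is a circulation. If $G$ is a tree, take $z_e=i$ on the pendant edges and $z_e=1$ on the others. Each flow between the leaves gives a solution vanishing at the inner vertices, and there are at least three leaves. By (A1), the orbit $z^0e^{i\rho\ell}$ visits any neighborhood of this point at a relatively dense set of times. It remains to apply Hurwitz's theorem.

(c) The polynomial $P=(\Delta U_o)\sum\ell_ez_e\,\partial\Delta/\partial z_e$ is coprime to $\Delta$. At a simple zero, $\al_n^0=2|\Delta U_o|/|d\Delta/d\rho|$. Hence $n\notin N_\de$, $n\ge 1$, implies $|P(e^{i\rho_n^0\ell})|\le C\de$. Let $B_\de$ be the closed set of $z\in\mathbb T^m$ such that $|\Delta|+|P|\le C\de$ at $ze^{is\ell}$ for some $|s|\le1$. The set $\{\Delta=P=0\}\cap\mathbb T^m$ has dimension at most $m-2$, so the measure of $B_\de$ tends to zero. The orbit $e^{i\rho\ell}$ is equidistributed, the number of $\rho_n^0$ in a unit interval is bounded, and $\rho_n^0\sim\pi n/L$. This yields (c).
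\end{proof}

Let $X_b$ be the standard basis of $K^{2m}$, and let $Q$ be the linear form with $Q(X_b)=Q_b$. For a multivector $\om=\sum\om_IX_I\in\bigwedge^kK^{2m}$, put
$$
d_\nu(\om)=\max_I\Bigl(d_\nu(\om_I)-\sum_{b\in I}|\nu_b|\Bigr),\qquad w_\nu(\om)=d_\nu(\om)+d_{-\nu}(\om).
$$
Denote by $\iota\om$ the contraction of $\om$ with $Q$. We call $\om$ \emph{polynomial} if all $\om_I\in A$. In this case, $\nu\mapsto d_\nu(\om)$ is piecewise linear and is convex in each orthant. A point of the wall $\nu_e=0$ is called \emph{generic} if its other coordinates are rationally independent. Let $D_e(\nu)$ be the distance from $o$ to the edge $e$ when every edge $f$ is given the length $|\nu_f|$.

\begin{lem}\label{lem:wall}
Let $\om\ne0$ be polynomial, and let $\nu$ be a generic point of the wall $\nu_e=0$. Suppose that either $\iota\om$ is polynomial, or $d_\nu(\iota\om)<d_\nu(\om)-2D_e(\nu)$. Then $\nu'\mapsto d_{\nu'}(\om)$ is convex near $\nu$. In particular, if $\iota\om$ is polynomial, then this function is convex on $\R^m$, and $w_{\nu'}(\om)\ge0$ for all $\nu'$.
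\end{lem}

\begin{proof}
Write $|\cdot|=\exp d_\nu$, $z=z_e$, $D=D_e(\nu)$, and $K_e=\C(z_f\colon f\ne e)$. The residue fields of $K_e$ and $K$ are $\C$ and $\C(z)$, respectively. For $f\ne e$, choose $\zeta_f\in\{z_f,z_f^{-1}\}$ with $|\zeta_f|=\exp(-|\nu_f|)<1$. Let $\mathrm{dist}$ be the distance defined by the lengths $|\nu_f|$.

{\bf Step 1.} Let $v_1,v_2$ be the ends of $e$, and let $W$ be the set of the other vertices. By \eqref{block} and (A2), the diagonal entries of $\Gamma_{WW}$ have absolute value $1$. An edge $f$ contributes an off-diagonal term of absolute value $|\zeta_f|$. The Neumann series therefore gives $|(\Gamma_{WW}^{-1})_{vv'}|\le\exp(-\mathrm{dist}(v,v'))$. Eliminating the vertices of $W$, we obtain for every vertex $v$
\begin{equation}\label{elim}
U_v=\beta_{v0}+\beta_{v1}U_{v_1}+\beta_{v2}U_{v_2},\qquad
|\beta_{v0}|\le e^{-\mathrm{dist}(o,v)},\quad|\beta_{v1}|,|\beta_{v2}|\le e^{-\mathrm{dist}(v,e)},
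\end{equation}
with $\beta_{vj}\in K_e$, and
$$
(\Gamma_e+Y)\begin{bmatrix}U_{v_1}\\U_{v_2}\end{bmatrix}=\begin{bmatrix}j_1\\j_2\end{bmatrix}.
$$
Here $j_1$, $j_2$ and the entries of $Y$ lie in $K_e$. The matrix $Y$ reduces to $\diag(Y_1,Y_2)$, where $Y_k$ is a signed sum of the weights of the other edges at $v_k$.

The number $j_k$ is a sum over the walks from $o$ that first reach $e$ at $v_k$. The term of a walk has absolute value $\exp(-\text{its length})$. By genericity, the shortest walk is unique. So we can number the ends in such a way that $|j_2|<|j_1|=e^{-D}$. Put $\gamma_k=(c_e-Y_k)/(c_e+Y_k)$. By (A2), these numbers are finite and nonzero. Let $b$ go from $v_1$ to $v_2$. Solving the reduced system, we find that $a_b/j_1$ and $a_{\bar b}/j_1$ reduce to
\begin{equation}\label{red}
\frac{(c_e+Y_1)^{-1}}{1-\gamma_1\gamma_2z^2}\qquad\text{and}\qquad\frac{(c_e+Y_1)^{-1}\gamma_2z}{1-\gamma_1\gamma_2z^2}.
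\end{equation}

{\bf Step 2.} For a bond $b'$ on an edge $f\ne e$, replace $X_{b'}$ by $\zeta_f^{-1}X_{b'}$. Then all the basis vectors have $d_\nu=0$. The value of $Q$ on the new vector is $(U_v-\zeta_fU_{v'})^2/(1-\zeta_f^2)^2$, where $v,v'$ are the ends of $f$ in a suitable order. This is the square of an expression of the form \eqref{elim} with the same bounds. Since $\mathrm{dist}(o,v)+\mathrm{dist}(v,e)\ge D$, we conclude that
$$
Q=Q'+j_1^2Q''.
$$
Here the coefficients of $Q'$ lie in $K_e$, and $Q'(X_b)=Q'(X_{\bar b})=0$. The coefficients of $Q''$ have absolute values at most $1$, and their reductions belong to $(1-\gamma_1\gamma_2z^2)^{-2}\C[z]$. Denote the reduced form by $\bar Q$.

Multiply $\om$ by a monomial in $K_e$ so that $d_\nu(\om)=0$, and let $\bar\om\neq0$ be its reduction. In the identity
$$
\iota_{Q''}\om=j_1^{-2}\iota\om-j_1^{-2}\iota_{Q'}\om,
$$
the last term has coordinates in $K_e[z^{\pm1}]$. By the hypothesis, the first term on the right either has the same property or reduces to zero. In both cases, $\iota_{\bar Q}\bar\om$ has coordinates in $\C[z^{\pm1}]$. This means that $\bar\om\in\bigwedge^k\bar{\mathcal M}$, where
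$$
\bar{\mathcal M}=\{s\in\C[z^{\pm1}]^{2m}\colon\bar Q(s)\in\C[z^{\pm1}]\}.
$$
To see this, choose at each of the two poles $z_*$ a local basis in which $\bar Q$ is $(z-z_*)^{-2}$ times the first coordinate.

{\bf Step 3.} Equip $\bar{\mathcal M}$ with the norms $d_{\pm\mathbf e_e}$. It has colength $4$ in $\C[z^{\pm1}]^{2m}$, and the latter module has degree $4$ (see the Appendix). So $\deg\bar{\mathcal M}=0$.

Suppose that $0\ne s\in\bar{\mathcal M}$ has negative width. Then only $s_b$ and $s_{\bar b}$ can be nonzero, and their exponents lie in a common set $\{n,n+1\}$. Hence $s_b+\gamma_2^2z^2s_{\bar b}$ is nonzero and has width at most $3$. By \eqref{red}, it is divisible by $(1-\gamma_1\gamma_2z^2)^2$, which is impossible. Proposition~\ref{prop:Birk} now gives a basis of $\bar{\mathcal M}$ orthonormal for both norms. Consequently, $w_{\mathbf e_e}(\bar\om)\ge0$.

For small $\tau$, the value $d_{\nu+\tau}(\om)$ differs from $d_{\tau_e\mathbf e_e}(\bar\om)$ by an affine function of $\tau$. This proves convexity near $\nu$. The last assertion follows by continuity, because almost every line crosses the walls only at generic points.
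\end{proof}

\section{Asymptotics}

For $n\in N_\de$, let $\mathcal C_n$ be the circle $|\rho-\rho_n^0|=\de/2$, and put
$$
\Phi_n(q)=\bigl(\al_n-\al_n^0,\ \al_n(\rho_n-\rho_n^0)\bigr).
$$
For a set $J\subset N_\de$, write $\Phi_J=\{\Phi_n\}_{n\in J}$.

\begin{lem}\label{lem:an}
(a) For every $T>0$, the map $R_T$ is real-analytic with values in $L_2(0,2T)$. Relation \eqref{resp}, with $r$ extended evenly, holds in the sense of distributions on $\R$.

(b) For every $q$ and $\de$, there is $n_0$ such that $\Phi_J$, $J=N_\de\cap[n_0,\infty)$, is a real-analytic map from a neighborhood of $q$ to $l_2$. The corresponding eigenvalues are simple in this neighborhood. For $q=0$, one can take $n_0=1$.

(c) The operators $R_T'(q)-R_T'(0)$ and $\Phi_J'(q)-\Phi_J'(0)$ are compact.
\end{lem}

\begin{proof}
We allow $q$ to be complex and keep it in a bounded set. On an edge, the functions $y_\pm=\frac12(y\pm y^{[1]}/(i\rho))$ satisfy
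$$
y_\pm'=\pm i\rho y_\pm+\sigma y_\mp\mp\frac{\sigma^2}{2i\rho}(y_++y_-).
$$
Expand the transfer matrix $\mathcal T_e$ of this system by successive approximations. The term with $k$ factors $\sigma$ and no factor $\sigma^2/\rho$ is the Fourier transform of a function on $(-\ell_e,\ell_e)$. By Minkowski's inequality, the $L_2$-norm of that function is at most $C\|\sigma\|_2\|\sigma\|_1^{k-1}/(k-1)!$. Summation gives the usual representation (cf. \cite[Theorem~4.1]{Bond1})
$$
z_e\mathcal T_e=\diag(z_e^2,1)+\int_0^{2\ell_e}P_e(t)e^{i\rho t}dt+O\Bigl(\frac{\|q\|}{|\rho|}\Bigr),\qquad\|P_e\|_2\le C\|q\|,
$$
for $\operatorname{Im}\rho\ge-\de$, $|\rho|\ge\de/2$. Also, $\det\mathcal T_e=1$. Put $\kappa(\rho)=\|q\|/|\rho|+\sum_e\|\int P_ee^{i\rho t}dt\|$. Express the incoming amplitudes at the ends of each edge through the outgoing ones. If $\kappa$ is small, the coefficients of the resulting system for $-i\rho u$ differ from those of \eqref{amp} by $O(\kappa)$. So, wherever $(I-SZ)^{-1}$ is bounded and $\kappa$ is small, $\rho^2$ is not an eigenvalue and
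\begin{equation}\label{mk}
|\m(\rho)-\m^0(\rho)|\le C\kappa(\rho).
\end{equation}
The value $\m(\rho)$ is analytic in $q$. Recall that a locally bounded and weakly analytic map is analytic \cite[Appendix~A]{PT}.

(a) Estimate \eqref{mk} holds in a half-plane $\operatorname{Im}\rho\ge\varkappa$. Hence $\m-\m^0$ is an analytic function of $q$ with values in the Hardy space of this half-plane, and
$$
\m(\rho)-\m^0(\rho)=\int_0^\infty r(t)e^{i\rho t}dt,\qquad e^{-\varkappa t}r\in L_2(0,\infty).
$$
For real $q$ and an even $f\in C_0^\infty(\R)$ with Fourier transform $\hat f$, we have $\sum\al_n\hat f(\rho_n)=\frac1\pi\int_{\R+i\varkappa}\m\hat f\,d\rho$. This gives \eqref{resp}.

(b) By compactness of $\mathbb T^m$ and Hurwitz's theorem, $|\Delta|\ge c>0$ on all the circles $\mathcal C_n$. By the Plancherel-P\'olya inequality, $\{\max_{\mathcal C_n}\kappa\}$ has $l_2$-norm $O(\|q\|)$. Hence \eqref{mk} holds on $\mathcal C_n$, $n\ge n_0$, for all potentials in a neighborhood of the segment $[0,q]$. No $\rho_k$ crosses $\mathcal C_n$ along this segment, so $\rho_n$ is the only one inside $\mathcal C_n$. It remains to use the formula
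\begin{equation}\label{contour}
\al_n(\rho_n-\rho_n^0)^j=-\frac1\pi\oint_{\mathcal C_n}(\rho-\rho_n^0)^j\,\m(\rho)\,d\rho,\qquad j=0,1.
\end{equation}

(c) By the resolvent identity, the derivative of $\m$ in a direction $p$ is
\begin{equation}\label{dm}
\dot\m=-\frac i\rho\,\langle p,(-i\rho u)^2\rangle.
\end{equation}
For a bounded potential, $-i\rho u=U+O(\rho^{-1})$ and $-i\rho u'=U'+O(1)$, uniformly on the circles and on $\R+i\varkappa$. So \eqref{dm} differs from its value at $q=0$ by $O(\|p\|/|\rho|)$, and the operators in (c) are Hilbert-Schmidt. Bounded potentials are dense and the derivatives are norm-continuous in $q$. This completes the proof.
\end{proof}

Take $q=0$, and let $p$ be given by $\sigma$ with $h=0$. Pass to the variable $t=2x-\ell_e$ on each edge. For the bond $b$ oriented along $e$, put $\sigma_b(t)=\sigma_e(x)$ and $\sigma_{\bar b}(t)=-\sigma_b(-t)$. The term of $U^2$ with $a_ba_{\bar b}$ is constant on the edge, so \eqref{dm} becomes
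\begin{equation}\label{lin}
\dot\m=-\sum_bc_bQ_b\int_{-\ell_b}^{\ell_b}\sigma_b(t)e^{i\rho t}dt.
\end{equation}

\section{Completeness and Riesz property}

In this section, we prove that $R_T'(0)$ and $\Phi_{N_\de}'(0)$ are surjective. We start with two completeness lemmas.

Fix $z^0\in\mathbb T^m$ and identify $f\in K$ with the function $f(z^0e^{i\rho\ell})$. By (A1), this identification is injective. Write $d_\pm=d_{\pm\ell}$ and $w=w_\ell$. The \emph{spectrum} of a tempered distribution $\int e^{i\rho t}\check f(t)\,dt$ is the support of $\check f$. Let $\mathcal E$ be the ring of tempered distributions with compact spectrum. Its elements are entire functions. For $0\ne f\in\mathcal E$, let $[-d_-(f),d_+(f)]$ be the convex hull of the spectrum. By the theorem on supports \cite[Theorem~4.3.3]{Hor}, $d_\pm(fg)=d_\pm(f)+d_\pm(g)$. Thus $\exp d_\pm$ extend to non-archimedean absolute values on the field of fractions of $\mathcal E$, which agree with those on $K$. Note that $w\ge0$ on $\mathcal E\setminus\{0\}$.

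We say that tempered distributions $\{\eta_b\}$ \emph{have gaps} if the spectrum of each $\eta_b$ does not meet $(-\ell_b,\ell_b)$. In this case $\eta_b=p_b^+-p_b^-$, where $p_b^\pm$ has spectrum in $\pm[\ell_b,\infty)$. Suppose also that $\Delta^2\eta_b=0$. Then $\Delta^2p_b^+=\Delta^2p_b^-$ has spectrum in $[\ell_b,4L-\ell_b]$. So $p_b^\pm$ are the boundary values, from above and from below, of one meromorphic function $p_b\in\Delta^{-2}\mathcal E$, and
\begin{equation}\label{pb}
d_\pm(p_b)\le-\ell_b.
\end{equation}

If $o$ is a leaf, let $o'$ be its neighbor and $t_0$ the length of the edge $oo'$. Otherwise put $o'=o$ and $t_0=0$. The degree of $o'$ is at least three. Let $Q_b^\pm$ be the boundary values of $Q_b$ on $\R$ from above and from below. They are tempered, since $\|(I-SZ)^{-1}\|\le C/|\operatorname{Im}\rho|$ near $\R$. By the Neumann series and \eqref{sym},
\begin{equation}\label{series}
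Q_b^+=\sum_kq_{b,k}z^k,\qquad Q_b^-=\sum_kq_{\bar b,k}z^{-k},
\end{equation}
where $k$ runs over nonnegative multi-indices with $\ell\cdot k\ge\ell_b$. If $b$ starts at $o'$ and does not end at the leaf $o$, then the least value of $\ell\cdot k$ with $q_{b,k}\ne0$ is $\ell_b+2t_0$. For $\bar b$, all such values are at least $\ell_b+2t_0$.

\begin{lem}\label{lem:dyn}
Let $0<T<L$, and let $\Xi\in\mathcal E$ have spectrum in $[-2T,2T]$. If $\eta_b=\Xi(Q_b^+-Q_b^-)$ have gaps, then the spectrum of $\Xi$ lies in $[-2t_0,2t_0]$.
\end{lem}

\begin{proof}
{\bf Step 1.} The distribution $E_b=\Xi Q_b^+-p_b^+=\Xi Q_b^--p_b^-$ has compact spectrum. So $E_b=\Xi Q_b-p_b\in\mathcal E$. For $s\in K^{2m}$, put $E(s)=\sum s_bE_b$. By \eqref{pb},
$$
d_\pm(E(s))\le d_\pm^T(s):=\max\{d_\pm(s),\,2T+d_\pm(Q(s))\}.
$$
Equip $A^{2m}$ with the norms $d_\pm^T$. On multivectors, they are given by the same formula with $\iota\om$ in place of $Q(s)$. Since $d_\pm(Q_b)\le-\ell_b$, we have $\deg A^{2m}\ge4L-4T$.

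Let $\mathcal U=\{s\in A^{2m}\colon E(s)=0\}$. The quotient $A^{2m}/\mathcal U$ embeds in $\mathcal E$, so it has no nonzero element of negative width. By Lemma~\ref{lem:Siegel}, its degree is at most $0$. Hence $\deg\mathcal U\ge4L-4T>0$. Let $\om$ be the exterior product of a basis of $K\mathcal U$, scaled so that its coordinates are coprime elements of $A$. Then
\begin{equation}\label{tight}
4L-4T\le-\sum_\pm\max\{d_\pm(\om),\,2T+d_\pm(\iota\om)\}.
\end{equation}

Lemma~\ref{lem:wall} excludes the case $\iota\om=0$. The multivector $\theta=\Delta^2\iota\om$ is polynomial, and $\iota\theta=0$. Hence $d_\nu(\theta)$ is convex, and $w_\nu(\theta)$ is a seminorm in $\nu$. The right-hand side of \eqref{tight} is at most $4L-4T-w_\ell(\theta)$. It follows that $w_\ell(\theta)=0$ and $d_\pm(\om)\le2T+d_\pm(\iota\om)$.

By (A1), $w_\nu(\theta)$ is a linear form with integer coefficients near $\nu=\ell$, and so it vanishes near $\ell$. Being a seminorm, it vanishes identically. Thus $d_\nu(\theta)$ is an integer linear form. Put $g(\nu)=d_\nu(\om)$. After multiplying $\om$ by a monomial, we get from Lemma~\ref{lem:Delta}(a)
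\begin{equation}\label{gneg}
d_\nu(\iota\om)=-2|\nu|_1,\qquad g(\pm\ell)\le2T-2L<0.
\end{equation}

{\bf Step 2.} Put $\phi_e(\nu)=2D_e(\nu)-2|\nu|_1\le0$. Let $\mu$ be a vector with positive coordinates such that $g(\pm\mu)<0$. We claim that
\begin{equation}\label{maxp}
g(\nu)\le\max_e\phi_e\bigl(\nu-\tfrac{\nu_e}{\mu_e}\mu\bigr),\qquad\nu\in\R^m.
\end{equation}
Indeed, the piecewise linear function $g(\nu+s\mu)$ tends to $-\infty$ as $s\to\pm\infty$. So it attains its maximum at a point near which it is not convex. This point lies on some wall $\nu_e=0$, and it is generic for almost all $\nu$. By Lemma~\ref{lem:wall} and \eqref{gneg}, $g\le\phi_e$ at that point. Continuity yields \eqref{maxp} for all $\nu$.

Taking $\mu=\ell$, we see that $g\le0$ everywhere. Since $g$ is convex in each orthant and $g(\pm\ell)<0$, it is negative in the open positive and negative orthants. Thus \eqref{maxp} holds for every positive $\mu$.

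Choose two edges $f,f'$ at $o'$, different from $oo'$ if $o$ is a leaf. A simple path starting at $o$ contains at most one of them. Apply \eqref{maxp} to
$$
\nu=\pm\mathbf e_f+\eps\sum_{e\ne f}\mathbf e_e,\qquad\mu=\mathbf e_{f'}+\eps^3\sum_e\mathbf e_e,\qquad\eps\to+0.
$$
The wall of $f'$ is crossed at $\pm\mathbf e_f+O(\eps)$, where $\phi_{f'}=-2+O(\eps)$. At the other crossings, the coordinate $f'$ exceeds $1$ in modulus. This gives $\phi_f\le-2$. For $e\ne f,f'$, the coordinate $f$ is $\pm1+O(\eps)$, so $\phi_e\le-2+O(\eps)$. Consequently, $g(\pm\mathbf e_f)\le-2$.

{\bf Step 3.} Let $b$ be the bond on $f$ starting at $o'$. The inequality $w_{\mathbf e_f}(\om)\le-4$ shows that $\om_I\ne0$ only if $I$ contains both $b$ and $\bar b$. Hence $X_b,X_{\bar b}\in K\mathcal U$, that is, $\Xi Q_b=p_b$ and $\Xi Q_{\bar b}=p_{\bar b}$. By \eqref{series}, $d_-(Q_b)=d_+(Q_{\bar b})=-\ell_b-2t_0$. Now \eqref{pb} gives $d_\pm(\Xi)\le2t_0$.
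\end{proof}

\begin{lem}\label{lem:spec}
Let $\xi$ be a tempered distribution such that $\Delta^2\xi=0$ and $\eta_b=H_b\xi$ have gaps. Suppose that a relatively dense set $\Lambda$ of zeros of $\Delta$ lies outside the support of $\xi$. Then $H_b\xi=0$ for all $b$.
\end{lem}

\begin{proof}
Suppose that not all of the $p_b$ vanish.

{\bf Step 1.} Consider the module
$$
\mathcal M=\{s\in A^{2m}\colon Q(s)\in A\}=\Bigl\{s\in A^{2m}\colon\Delta^2\ \text{divides}\ \sum s_bH_b\Bigr\}
$$
with the norms $d_{\pm\nu}$, where $\nu$ has positive coordinates. By Lemma~\ref{lem:Delta}(a), it has colength two at $\Delta$. So $\deg_\nu\mathcal M=4|\nu|_1-2w_\nu(\Delta)=0$. By Lemma~\ref{lem:wall}, $w_\nu\ge0$ on $\mathcal M\setminus\{0\}$.

Regard $X_b$ as indeterminates. Let $\mathcal S_k\subset K[X]$ be the $A$-span of the products of $k$ elements of $\mathcal M$, with the norms of the symmetric power. Then $\deg_\nu\mathcal S_k=0$. For $s\in\mathcal M$, we have $\sum s_b\eta_b=0$. So $\sum s_bp_b^+=\sum s_bp_b^-$ has compact spectrum, that is, $s(p)\in\mathcal E$.

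Let $I\subset K[X]$ be the prime ideal generated by the forms that vanish at $X=p$. Put $\mathcal I_k=I\cap\mathcal S_k$ and $\mathcal R_k=\mathcal S_k/\mathcal I_k$. The substitution $X=p$ embeds $\mathcal R_k$ in $\mathcal E$, and by \eqref{pb} it does not increase $d_\pm$. Hence $\deg_\ell\mathcal R_k\le0$ by Lemma~\ref{lem:Siegel}, and so $\deg_\ell\mathcal I_k\ge0$.

{\bf Step 2.} Let $\nu$ be a primitive positive integer vector. Then $K=F(t)$, where $F=\C(z^n\colon\nu\cdot n=0)$ and $t$ is a monomial with $d_\nu(t)=1$. By Proposition~\ref{prop:Birk}, the module $F[t^{\pm1}]\mathcal M$ has a basis $\epsilon_1,\dots,\epsilon_{2m}$ orthonormal for both norms $d_{\pm\nu}$. Write the Pl\"ucker vector of $K\mathcal I_k$ with respect to the monomials in $\epsilon$, with coprime coordinates in $F[t^{\pm1}]$. Then $\deg_\nu\mathcal I_k$ equals minus the width of this vector. Hence $\deg_\nu\mathcal I_k\le0$, and equality holds only if $K\mathcal I_k$ is spanned by forms from $F[\epsilon]$.

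The function $\nu\mapsto\deg_\nu\mathcal I_k$ is continuous and homogeneous. Therefore,
\begin{equation}\label{deg0}
\deg_\ell\mathcal I_k=\deg_\ell\mathcal R_k=0.
\end{equation}
By \eqref{defdeg} and (A1), this function is an integer linear form near $\ell$, so it vanishes near $\ell$. The ideal $I$ is finitely generated. Thus there is an open cone $\mathcal K\ni\ell$ such that, for each primitive integer $\nu\in\mathcal K$,
\begin{equation}\label{const}
K[X]/I=R^0\otimes_FK,\qquad R^0:=F[\epsilon]/(I\cap F[\epsilon]).
\end{equation}

{\bf Step 3.} Let us show that $F$ is algebraically closed in the field of fractions of $R^0$. Denote its algebraic closure in that field by $F'$. Let $K'$ be the algebraic closure of $K$ in the field of fractions of $K[X]/I$. It is a finite extension of $K$ which does not depend on $\nu$, and $K'=F'(t)$ by \eqref{const}. So $K'$ has a $K$-basis annihilated by the unique extension of the derivation $\partial_\nu=\sum\nu_ez_e\,\partial/\partial z_e$.

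The cone $\mathcal K$ contains a basis of $\mathbb Z^m$. In the dual monomial coordinates $t_1,\dots,t_m$, the corresponding derivations are $\partial_j=t_j\,\partial/\partial t_j$. Suppose that a basis $y$ of $K'$, written as a column, is annihilated by $\partial_1,\dots,\partial_{j-1}$. Then $\partial_jy=By$, where the matrix $B$ does not depend on $t_1,\dots,t_{j-1}$, because the derivations commute. A basis annihilated by $\partial_j$ has the form $Py$ with $\partial_jP+PB=0$. Substitute generic constants for $t_1,\dots,t_{j-1}$ in $P$. The new basis $Py$ is annihilated by $\partial_1,\dots,\partial_j$. By induction, $K'$ has a basis annihilated by all the derivations. The minimal polynomials of its elements have constant coefficients. Hence $K'=K$ and $F'=F$.

Since the characteristic is zero, $R^0\otimes_F\Bbbk$ is a domain for every field $\Bbbk\supset F$. Let $\mathcal O\supset F[t^{\pm1}]$ be the localization of $A$ at $\Delta$. The vectors $\epsilon_j$ form a basis of $\mathcal O\mathcal M$, so $\bigoplus_k\mathcal O\mathcal R_k=R^0\otimes_F\mathcal O$. We conclude that \emph{this ring remains a domain modulo $\Delta$}.

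{\bf Step 4.} Let $g\in\mathcal R_1$ vanish on $\Lambda$. We claim that $g\in\Delta\mathcal O\mathcal R_1$. If not, then Step~3 shows that the submodule
$$
\mathcal J_k=\Delta\mathcal R_k+g\mathcal R_{k-1}\subset\mathcal R_k
$$
has colength $r_k-r_{k-1}$ at $\Delta$, where $r_k=\rank\mathcal R_k$. Its colength at the other primes is zero. By \eqref{deg0}, $\deg_\ell\mathcal J_k=-2L(r_k-r_{k-1})$. For large $k$, the rank $r_k$ is a nonzero polynomial in $k$, so $\deg_\ell\mathcal J_k/r_k\to0$. Lemma~\ref{lem:Siegel} then provides nonzero functions in $\mathcal J_k\subset\mathcal E$ of arbitrarily small width. All of them vanish on the relatively dense set $\Lambda$. This contradicts Jensen's formula.

{\bf Step 5.} Choose $b$ such that $\Delta$ does not divide $H_b$. The boundary values of $p_b$ agree outside the support of $\xi$, so $p_b$ is holomorphic at the points of $\Lambda$. Since $\Delta^2X_b\in\mathcal M$, the function $\Delta^2p_b$ belongs to $\mathcal R_1$. Applying Step~4 twice, we find $f_1\in A$, coprime to $\Delta$, such that $f_1p_b\in\mathcal R_1$. Thus $f_1p_b$ is entire, and $f_1H_b\xi=0$.

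So $\xi$ is annihilated by the coprime polynomials $\Delta^2$ and $f_1H_b$. By Lemma~\ref{lem:thin}, $f\xi=0$ for some $0\ne f\in A$ with $w(f)<2\min\ell_e$. Now, for every bond $b$, the equal distributions $fp_b^+$ and $fp_b^-$ have disjoint spectra. Hence all the $p_b$ vanish, a contradiction.
\end{proof}

\begin{thm}\label{thm:onto}
The operators $R_T'(0)$, $0<T<L$, and $\Phi'_{N_\de}(0)$, $\de>0$, are surjective.
\end{thm}

\begin{proof}
We show that the adjoint operators are bounded below.

{\bf Step 1.} Let $\mu_n,\mu_n',\mu_n''$ be positive measures on $\R$ such that $\mu_n(\R)\ge c>0$, $\mu_n'(\R)\le C$, and $\mu_n''(\R)\le\eps_n$, where $0<\eps_n\to0$. Then there are points $s_n$ with
\begin{equation}\label{local}
\int\frac{d\mu_n'(\rho)+\eps_n^{-1}d\mu_n''(\rho)}{1+(\rho-s_n)^2}<C_1\,\mu_n([s_n-1,s_n+1]),
\end{equation}
where $C_1$ does not depend on $n$. This follows by integrating both sides over $s_n\in\R$. Below we shift $\rho$ by $s_n$, normalize so that $\mu_n([-1,1])=1$, and pass to a subsequence with $e^{is_n\ell}\to z^0$. Fix smooth functions $\chi_b$ which are positive on $(-\ell_b,\ell_b)$ and vanish elsewhere.

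{\bf Step 2.} Extend $\xi\in L_2(0,2T)$ to an even function vanishing for $|t|>2T$. By \eqref{lin} and \eqref{series} with $z^0=(1,\dots,1)$, the adjoint of $R_T'(0)$, restricted to the directions $\sigma$, is given up to constant factors by
$$
F_b(t)=\sum_k\bigl(q_{b,k}\,\xi(t+\ell\cdot k)-q_{\bar b,k}\,\xi(t-\ell\cdot k)\bigr),\qquad|t|<\ell_b.
$$
The sum is finite. If $\Xi=\int\xi(t)e^{-i\rho t}dt$, then $F_b$ is the restriction to $(-\ell_b,\ell_b)$ of the inverse transform of $\Xi(Q_b^+-Q_b^-)$. We may assume that $T>t_0$, since surjectivity for some $T$ implies it for all smaller values.

Suppose that $\|\xi_n\|=1$ and $F_{b,n}\to0$ in $L_2$ for all $b$. Let $\vartheta\in C_0^\infty(\R)$ vanish near $[-2t_0,2t_0]$. We claim that $\vartheta\xi_n\to0$. Otherwise, apply Step~1 to a subsequence, taking for the densities of $\mu_n,\mu_n',\mu_n''$ the functions
$$
|\widehat{\vartheta\xi_n}|^2,\qquad|\Xi_n|^2,\qquad\sum_b|\widehat{\chi_bF_{b,n}}|^2.
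$$
By \eqref{local}, a subsequence of the shifted and normalized $\Xi_n$ converges, as tempered distributions, to a function $\Xi$ with spectrum in $[-2T,2T]$. This function satisfies the hypotheses of Lemma~\ref{lem:dyn} for the limit point $z^0$. The shifted and normalized functions $\widehat{\vartheta\xi_n}$ converge locally uniformly, so their limit is nonzero. Hence the spectrum of $\Xi$ is not contained in $[-2t_0,2t_0]$, which contradicts that lemma.

Thus $\xi_n\to0$ on $(2t_0+\eps,2T)$ for every $\eps>0$. Take a bond $b$ starting at $o'$ and not ending at the leaf $o$. For small $\eps$ and $0<s<\eps$, the value $F_b(-\ell_b+s)$ is a nonzero multiple of $\xi(2t_0+s)$ plus terms whose arguments exceed $2t_0+\eps$ in modulus. So $\xi_n\to0$ on $(2t_0,2T)$. If $t_0>0$, take the bond $b$ from $o$ to $o'$. For $0<s<2t_0$, the value $F_b(-t_0+s)$ equals $C_o^{-2}\xi(s)$ plus terms whose arguments exceed $2t_0$ in modulus. Altogether $\xi_n\to0$, a contradiction.

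{\bf Step 3.} Put $\Sigma=\{\pm\rho_n^0\colon n\in N_\de\}$. By \eqref{contour}, \eqref{lin}, and \eqref{sym}, the adjoint of $\Phi_{N_\de}'(0)$ takes a finite sequence $\{x_{n0},x_{n1}\}$, up to constant factors, to the functions
$$
F_b(t)=\sum_{s\in\Sigma}\Res_{\rho=s}\bigl(x_{s,0}+x_{s,1}(\rho-s)\bigr)Q_b(\rho)e^{i\rho t},\qquad|t|<\ell_b,
$$
where $x_{\pm\rho_n^0,j}=(\pm1)^jx_{nj}$. Since $|\Delta|\ge c$ on the circles $\mathcal C_n$, the derivative $d\Delta/d\rho$ is bounded away from zero on $\Sigma$. Hence
$$
F_b(t)=\langle\xi,H_be^{i\rho t}\rangle,\qquad\xi=\sum_{s\in\Sigma}(\beta_s\de_s+\beta_s'\de_s'),
$$
and the $l_2$-norms of $\{x_{nj}\}$ and $\{\beta_s,\beta_s'\}$ are equivalent. The condition $\al_n^0\ge\de$ and \eqref{amp} imply $\max_b|H_b|\ge c>0$ on $\Sigma$.

Suppose that there are $\xi_n$ with coefficients of norm one and with $F_{b,n}\to0$. Apply Step~1 with $\mu_n=\mu_n'=\sum(|\beta_s|^2+|\beta_s'|^2)\de_s$ and with $\mu_n''$ as in Step~2. The set $\Sigma$ is $\de$-separated. So a subsequence of the shifted and normalized $\xi_n$ converges to a nonzero tempered distribution $\xi$ of the same form. We have $\Delta^2\xi=0$, and $H_b\xi$ have gaps.

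By Hurwitz's theorem, each point of the support of $\xi$ is a simple zero of $\Delta(z^0e^{i\rho\ell})$ at distance at least $\de$ from the other zeros. Lemma~\ref{lem:Delta}(b) therefore provides the set $\Lambda$ required in Lemma~\ref{lem:spec}, and $H_b\xi=0$ for all $b$. But at each point of the support, some $H_b$ is nonzero. Thus $\xi=0$, a contradiction.
\end{proof}

\section{Inverse problem}

\begin{proof}[Proof of Theorem~\ref{thm:resp}]
(i) Let $B$ be a bounded right inverse of $R_T'(0)$. By Lemma~\ref{lem:an}, $R_T'(q)B-I$ is compact and analytic in $q$. Apply the analytic Fredholm theorem on the lines through $q=0$. It shows that $R_T'(q)B$ is invertible on an open dense set containing $0$.

For $T<T_1<L$, the operator $R_{T_1}'(0)$ maps $\ker R_T'(0)$ onto $L_2(2T,2T_1)$. So this kernel is infinite-dimensional. The same is true for $R_T'(q)$, because compact perturbations preserve the index of a semi-Fredholm operator. The remaining assertions follow from the implicit function theorem.

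(ii) For an even real $f\in C_0^\infty(-T,T)$ and $r\in L_2(0,2T)$, put
$$
\mathfrak C_r(f)=\sum_n\al_n^0\hat f(\rho_n^0)^2+\int r(|t|)\,(f*f)(t)\,dt.
$$
If $r=R_T(q)$, then $\mathfrak C_r(f)=\sum\al_n\hat f(\rho_n)^2\ge0$. The characteristic determinant of \eqref{eqv}--\eqref{mc} is an even entire function of $\rho$, real on $\R$. It is linear in the minors of each transfer matrix. So it has exponential type at most $L$ and polynomial growth on $\R$. Multiply it by the Fourier transform of an even real test function with small support. Since $T>L$, we obtain $\hat f$ with $0\ne f\in C_0^\infty(-T,T)$ and $\mathfrak C_r(f)=0$.

Choose a real $s$ with $\hat f(s)\ne0$. For $\tilde r=r-\eps\cos st$ and any $\eps>0$, we get $\mathfrak C_{\tilde r}(f)=-\eps\hat f(s)^2<0$. Thus $\tilde r$ is not in the range of $R_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Since $\al_n^0\ge\de$ on $N_\de$, the passage from $\{\al_n-\al_n^0,\rho_n-\rho_n^0\}$ to $\{\Phi_n\}$ is a diffeomorphism near the origin of $l_2$. The first assertion follows from Lemma~\ref{lem:an}(b). The second one follows from the same lemma, Theorem~\ref{thm:onto}, and the implicit function theorem.
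\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
\emph{Necessity.} For a given $q$, choose $n_j$ so that $\Omega(\rho,\al)\le2^{-j}$ on the set $N_{1/j}\cap[n_j,\infty)$. The union of these sets has density one by Lemma~\ref{lem:Delta}(c). It remains to intersect it with the set on which the sequences coincide.

\emph{Sufficiency.} We construct potentials $q_j$ and sets
$$
J_j=\bigcup_{k\le j}\bigl(J\cap N_{1/k}\cap[n_k,\infty)\bigr)
$$
with three properties. The data of $q_j$ are the required ones on $J_j$. The corresponding eigenvalues are simple, and $\Phi_{J_j}$ is analytic, in a neighborhood of $q_j$. The derivative $\Phi_{J_j}'(q_j)$ is surjective. We start with $q_0=0$ and $J_0=\varnothing$.

Given $q_j$, put $J(n)=J_j\cup(J\cap N_{1/(j+1)}\cap[n,\infty))$. For large $n$, the map $\Phi_{J(n)}$ is analytic near $q_j$. By Lemma~\ref{lem:an}(c) and Theorem~\ref{thm:onto}, the adjoint of $\Phi_{J(n)}'(q_j)$ has a closed range and a finite-dimensional kernel. These kernels decrease with $n$. Their intersection is the kernel for $J_j$, which is zero. So $\Phi'_{J(n')}(q_j)$ is surjective for some $n'$.

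For $n>n'$, consider the element of $l_2$ formed by the required data on $J(n)$ and by the data of $q_j$ on $J(n')\setminus J(n)$. It tends to $\Phi_{J(n')}(q_j)$ as $n\to\infty$. For large $n$, it is therefore attained at a potential $q_{j+1}$ as close to $q_j$ as we wish. The three properties then hold with $n_{j+1}=n$.

Choose the steps so small that $q_j$ converge to a potential $q$ which lies in all the neighborhoods above. By continuity, $q$ has the required data on $\bigcup J_j$. This set has density one.
\end{proof}

\begin{remark}
In general, the exceptional indices cannot be removed. Let $G$ be a star with three edges and center $o$. Then $-1/M$ is the sum of the Weyl functions of the edges and a constant, so its residue at a large pole $\mu$ is at least $c\mu$ in modulus. Suppose that $\al_n,\al_{n+1}>0$. Then there is such a pole between $\la_n$ and $\la_{n+1}$. Since $1/\al_n=(-1/M)'(\la_n)$, we get
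$$
\al_n\le C(\rho_{n+1}-\rho_n)^2
$$
for large $n$. On the other hand, $\liminf(\rho_{n+1}^0-\rho_n^0)=0$ by Lemma~\ref{lem:Delta}(b). So an arbitrarily small $l_2$-perturbation of $\{\rho_n^0,\al_n^0\}$, with increasing eigenvalues and positive weights, can violate this inequality for every $C$ at infinitely many indices.
\end{remark}

\begin{remark}
Theorem~\ref{thm:resp}(i) and the existence part of Theorem~\ref{thm:loc} are local. We do not know whether, for $T<L$, every $r$ with a positive definite form $\mathfrak C_r$ is a response function, as it is on an interval. The case $T=L$ also remains open. Assumption (A2) is used in Lemmas~\ref{lem:Delta} and~\ref{lem:wall}, and we do not know whether it can be dropped.
\end{remark}

\section{Appendix}

Here we collect the facts on degrees used above. They are elementary cases of the theory of adelic vector bundles \cite{CM}, except for the counting in Lemmas~\ref{lem:thin} and~\ref{lem:Siegel}.

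A \emph{norm} over $d_\nu$ on a finite-dimensional $K$-space is a function of the form $d(\sum x_jv_j)=\max_j(d_\nu(x_j)+d(v_j))$. The basis $\{v_j\}$ is then called \emph{orthogonal}, and it is \emph{orthonormal} if all $d(v_j)=0$. By Gaussian elimination with pivoting, every subspace has an orthogonal basis that extends to an orthogonal basis of the whole space. Hence subspaces, quotients, exterior powers, and symmetric powers carry induced norms of the same kind.

Let $\mathcal F$ be a finitely generated torsion-free $A$-module. Suppose that $K\mathcal F$ has norms $d_\pm$ over $d_{\pm\nu}$. The width of a vector is $w=d_++d_-$. For a prime element $f\in A$, the localization $\mathcal F_{(f)}$ is free. Let $\om\ne0$ belong to the top exterior power of $K\mathcal F$. Define $\ord_f\om$ by the condition that $f^{-\ord_f\om}\om$ generates the top exterior power of $\mathcal F_{(f)}$. The \emph{degree} of $\mathcal F$ is
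\begin{equation}\label{defdeg}
\deg_\nu\mathcal F=\sum_fw_\nu(f)\ord_f\om-d_+(\om)-d_-(\om).
\end{equation}
It does not depend on $\om$, because $w_\nu(x)=\sum_fw_\nu(f)\ord_fx$ for $0\neq x\in K$. Computing each term in an adapted basis, one obtains the following properties.
\begin{itemize}
\item If $\mathcal F/\mathcal F'$ is torsion-free, then $\deg\mathcal F=\deg\mathcal F'+\deg(\mathcal F/\mathcal F')$.
\item The degree of a symmetric power of $\mathcal F$ is proportional to $\deg\mathcal F$.
\item A submodule of full rank with colengths $n_f$ at the primes $f$ has degree $\deg\mathcal F-\sum n_fw_\nu(f)$.
\end{itemize}

The same definitions apply to $F[t^{\pm1}]$, where $F$ is a field, with the norms taken at $t=\infty$ and $t=0$. For $F$ and $t$ as in Step~2 of Lemma~\ref{lem:spec}, passing from $\mathcal F$ to $F[t^{\pm1}]\mathcal F$ changes neither the degree nor the set of widths. We need the Birkhoff-Grothendieck theorem over an arbitrary field \cite{HMa} in the following form.

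\begin{prop}\label{prop:Birk}
A free $F[t^{\pm1}]$-module of finite rank with integer-valued norms $d_\pm$ has a basis orthogonal for both norms. Consequently, if its degree is zero and it has no nonzero element of negative width, then it has a basis orthonormal for both norms.
\end{prop}

From now on, $\nu=\ell$. For an interval $J$, let $A(J,R)$ be the span of the monomials $z^k$ with $\ell\cdot k\in J$ and $|k_1|,\dots,|k_{m-1}|\le R$. By (A1) and Weyl's equidistribution theorem,
\begin{equation}\label{count}
\dim A(J,R)=(|J|+o(1))\,V_R,\qquad V_R:=(2R)^{m-1}/\ell_m,\quad R\to\infty.
\end{equation}

\begin{lem}\label{lem:thin}
If an ideal $\mathfrak a\subset A$ is not contained in any principal prime ideal, then it contains nonzero elements of arbitrarily small width.
\end{lem}

\begin{proof}
The Krull dimension of $A/\mathfrak a$ is at most $m-2$. So the image of $A((0,\eps),R)$ in $A/\mathfrak a$ has dimension $O(R^{m-2})$. Compare this with \eqref{count}.
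\end{proof}

The next lemma is an analog of Siegel's lemma.

\begin{lem}\label{lem:Siegel}
If $\deg_\ell\mathcal F+\eta\rank\mathcal F>0$, then $\mathcal F$ contains a nonzero element of width less than $\eta$.
\end{lem}

\begin{proof}
Choose $\eta'<\eta$ for which the inequality still holds. Orthogonality of a basis is an open condition, and the two absolute values of $K$ are inequivalent. By the weak approximation theorem, $K\mathcal F$ has a basis $\{v_j\}$ orthogonal for both norms. Rescale it so that $\mathcal F\subset\bigoplus Av_j$, and let $n_f$ be the colengths of this inclusion. Then
$$
\deg_\ell\mathcal F=-\sum_jw(v_j)-\sum_fn_fw(f).
$$
Consider the vectors $x=\sum x_jv_j$ with $x_j\in A(J_j,R)$, where $J_j=[d_-(v_j)-\eta'/2,\ \eta'/2-d_+(v_j)]$. They have width at most $\eta'$. By \eqref{count}, they form a space of dimension at least $(\sum_j(\eta'-w(v_j))+o(1))V_R$.

By the Smith normal form over $A_{(f)}$, the condition $x\in\mathcal F_{(f)}$ is a system of congruences $l(x)\equiv0\pmod{f^n}$. Here $l$ are linear forms with coefficients in $A$, and the exponents $n$ add up to $n_f$. For suitable fixed $J$ and $C$, the values $l(x)$ lie in $A(J,R+C)$, and this space contains $f^nA(J',R)$ with $|J'|=|J|-nw(f)$. So one congruence imposes at most $(nw(f)+o(1))V_R$ linear conditions.

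For large $R$, there are fewer conditions than unknowns. We thus obtain $x\ne0$ that lies in $\mathcal F_{(f)}$ for every prime $f$. It remains to multiply $x$ by an element of small width from the ideal $\{a\in A\colon ax\in\mathcal F\}$, which exists by Lemma~\ref{lem:thin}.
\end{proof}

\end{document}
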